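\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathabx}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\dd}{\mathbf d}
\newcommand{\hmto}{\widecheck{\mathit{HM}}}
\DeclareMathOperator{\SWF}{SWF}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Or}{Or}
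\DeclareMathOperator{\sign}{sign}

\title[Two Seiberg--Witten Floer homologies]{A short proof of the equivalence of two Seiberg--Witten Floer homologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lidman and Manolescu that identifies the monopole Floer homology of a rational homology sphere with the Borel homology of its Seiberg--Witten Floer spectrum. The identification is over the integers, and it respects the absolute grading and the action of $U$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
On the cylinder over a closed three-manifold $Y$, the Seiberg--Witten equations describe the gradient flow of the Chern--Simons--Dirac functional. Two well-known constructions turn this flow into an invariant of $Y$ and a spin$^c$ structure $\s$.

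Kronheimer and Mrowka \cite{KM} perturb the flow, blow up the reducible configurations, and count trajectories. One outcome is the monopole Floer homology $\hmto_*(Y,\s)$, a module over $\Z[U]$ with $U$ of degree $-2$. Manolescu \cite{Man} assumes that $b_1(Y)=0$, truncates the flow to a finite dimensional space, and takes its Conley index. The outcome is an $S^1$-spectrum $\SWF(Y,\s)$. The first theory is the more computable one. The second carries homotopical information, and a refinement of it led to the disproof of the triangulation conjecture \cite{Tri}.

The two theories were identified by Lidman and Manolescu in the monograph \cite{LM}. Their result has since been extended to the $\mathrm{Pin}(2)$-equivariant theory by Pandit \cite{Pan} and to the real theory by Xiao \cite{Xiao}. There are also comparisons of Morse homology with the Conley index in Hilbert space \cite{Sta,IRSSV}. These concern non-equivariant flows generated by a bounded operator plus a compact map.

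\subsection{Results}
We give a new proof of the main theorem of \cite{LM}.

\begin{theorem}[Lidman--Manolescu]\label{thm:main}
For every rational homology three-sphere $Y$ and every spin$^c$ structure $\s$ on $Y$, the absolutely graded $\Z[U]$-modules $\hmto_*(Y,\s)$ and $\widetilde H^{S^1}_*(\SWF(Y,\s))$ are isomorphic.
\end{theorem}

We take as known the foundations laid in \cite{KM}, the construction in \cite{Man}, and classical Conley theory. No result of \cite{LM} is used. As in \cite{LM}, the isomorphism is not claimed to be natural.

\subsection{Outline and organization of the paper}
We keep the basic plan of \cite{LM}: fix a perturbation, truncate the perturbed flow, and use the inverse function theorem to match stationary points and trajectories in a bounded range of degrees. In \cite{LM} this is done on the blow-up, and the truncated flow has to be shown to support a Morse homology. Three observations remove most of that work.

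First, an explicit perturbation moves the reducible solution to an arbitrarily high degree. Below that degree both sides see only irreducibles, so the blow-up never has to be approximated. The idea of recovering an equivariant Floer group from irreducibles in a distant chamber is due to Fr{\o}yshov \cite{Fro}, who reaches such chambers by changing the metric.

Second, only finitely many trajectories are then counted, and all of them fit in a single linear chart of the space of irreducibles modulo gauge. In this chart the truncation is a plain Galerkin approximation. We compare the two flows in the space of bounded paths, as in the Lyapunov--Perron method. There the truncation is a $C^1$-small perturbation, so we need neither uniform decay estimates nor identifications between different path spaces.

Third, the homology of a Conley index can be read off from a Morse decomposition, together with transversality along the counted trajectories. We therefore need no Lyapunov function for the truncated flow, no Morse--Smale property, and no gluing theorem. For the groups this goes back to Floer, McCord and Salamon \cite{Flo89,McC,Sal90}. We add the action of $U$, in the spirit of the appendix to \cite{AS}.

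Section~\ref{sec:finite} contains the finite dimensional topology and our conventions on orientations. Sections~\ref{sec:swf} and~\ref{sec:hm} recall the two theories and choose the perturbation. In Section~\ref{sec:chart} we set up the chart and compute gradings. Section~\ref{sec:approx} compares the flow with its truncations, and Section~\ref{sec:proof} completes the proof.

\subsection{Conventions}
A \emph{trajectory} of a vector field $F$ is a solution of $\dot\gamma+F(\gamma)=0$ defined on all of $\R$. The index of a hyperbolic stationary point is the dimension of its unstable manifold. Homology has integer coefficients, and Borel homology is graded so that $H^{S^1}_*(A)=H_*(A\times_{S^1}ES^1)$. A subscript $j$ on a function space denotes its $L^2_j$ completion. We fix an integer $k\ge5$. Unless we say otherwise, bounds and convergence for configurations on $Y$ refer to the $L^2_k$ norm.

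\section{Morse theory in finite dimensions}\label{sec:finite}

\subsection{The Conley index and the $U$-action}
Let $S^1$ act in the standard way on $V=\R^p\oplus\cc^q$, and let $V^*$ be the set on which the action is free. Suppose we are given a smooth equivariant flow on $V$, an $S^1$-invariant isolated invariant set $S$, and an equivariant linear map $\zeta\colon V\to\cc$. Let $I$ be the equivariant Conley index of $S$ \cite{Flo87}. We consider trajectories modulo $S^1$.

We suppose that $S$ contains finitely many distinguished $S^1$-orbits, called \emph{rest orbits}. One of them, $\theta$, is a fixed point of the action and a hyperbolic stationary point of the flow on $V$. The others are hyperbolic stationary points of the flow on the manifold $V^*/S^1$, and that is where we take their indices and their stable and unstable manifolds $W^s$, $W^u$. A rest orbit is \emph{low} if its index is less than $\ind\theta$.

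\begin{assumption}\label{as:morse}\leavevmode
\begin{enumerate}[(a)]
\item Every trajectory in $S$, other than a rest orbit, runs from a rest orbit $x$ to a rest orbit $y$ with $\ind x>\ind y$.
\item The map $\zeta$ is nonzero on the low rest orbits. If $x,y$ are low and $\ind x-\ind y=1$, then up to translation $S$ contains finitely many trajectories from $x$ to $y$. Along each of them $W^u_x$ is transverse to $W^s_y$, and $\zeta\ne0$.
\item If $x,y$ are low and $\ind x-\ind y=2$, then $S$ contains finitely many trajectories $\gamma$ from $x$ to $y$ with $\zeta(\gamma(0))=0$. At each such $\gamma(0)$, the manifolds $W^u_x$, $W^s_y$ and $\zeta^{-1}(0)$ meet transversely.
\end{enumerate}
\end{assumption}

Orient the unstable manifolds of the low orbits; this coorients their stable manifolds. Let $C_j$ be the free abelian group on the low orbits of index $j$. The signed counts of the trajectories in (b) and (c) define maps $\partial\colon C_j\to C_{j-1}$ and $m\colon C_j\to C_{j-2}$.

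\begin{proposition}\label{prop:conley}
For $j\le\ind\theta-2$ we have $\widetilde H^{S^1}_j(I)\cong H_j(C,\partial)$. Under these isomorphisms, $U$ is induced by $m$, up to a sign that depends only on $j$.
\end{proposition}

\begin{proof}
Write $h_*$ for Borel homology and put $d=\dim V$. For $i\le j$, let $S_{ij}$ consist of the rest orbits with index in $[i,j]$ and the trajectories in $S$ that join them. By (a), the sets $S_{jj}$ form a Morse decomposition of $S$. We apply the index filtration theorem (\cite[\S3]{CZ}, \cite[\S4]{Sal85}) to the flow on $V/S^1$. It gives compact $S^1$-invariant sets $N_{-1}\subset N_0\subset\dots\subset N_d$ such that $(N_j,N_{i-1})$ is an index pair for $S_{ij}$. In particular,
\begin{equation}\label{eq:isolate}
S_{ij}\subset\operatorname{int}(N_j\setminus N_{i-1}),\quad\text{and every trajectory in }\overline{N_j\setminus N_{i-1}}\text{ lies in }S_{ij}.
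\end{equation}
Put $N_j=N_{-1}$ for $j<-1$. The flow induces a continuous semiflow $\varphi_t$ on $I=N_d/N_{-1}$, which preserves each $I_j=N_j/N_{-1}$. Set
\[O_j=\bigcup_{t\ge0}\varphi_t^{-1}(I_j).\]

\emph{Step 1: the sets $O_j$ are open.} By \eqref{eq:isolate}, a forward orbit that remains in $N_j\setminus N_{j-1}$ converges to a rest orbit of index $j$, and so enters the interior of $I_j$. Likewise every point of $N_{-1}$ eventually leaves $\overline{N_d\setminus N_{-1}}$. By compactness, some $\varphi_t$ therefore collapses a neighborhood of the base point $*$. It follows that $O_j$ is open, and that each of its compact subsets is carried into $I_j$ by some $\varphi_t$. In particular $h_*(O_{-1},*)=0$, and hence $\widetilde H^{S^1}_*(I)=h_*(O_d,O_{-1})$.

\emph{Step 2: the groups.} Let $y$ be a rest orbit of index $j$. A forward orbit that starts close enough to $y$ and remains in $N_j\setminus N_{j-1}$ stays close to $y$. Otherwise, the points at which such orbits leave a small neighborhood of $y$ would accumulate on a nonconstant trajectory in $S_{jj}$. Hence $y$ has a small invariant open neighborhood $B_y$ for which $A_y=B_y\setminus O_{j-1}$ is a positively invariant local stable manifold. The open sets $O_{j-1}\cup\varphi_t^{-1}(\bigcup_yB_y)$ increase with $t$ and exhaust $O_j$. The semiflow deforms each of them into the one with $t=0$. By excision,
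\[h_*(O_j,O_{j-1})\cong\bigoplus_{\ind y=j}h_*(B_y,B_y\setminus A_y).\]
Since $A_y$ has codimension $j$, these groups vanish in degrees less than $j$.

If $j<\ind\theta$, the action on $B_y$ is free and $A_y/S^1$ is a disk. Then $h_*(O_j,O_{j-1})$ is concentrated in degree $j$, where it equals $C_j$. A basis is given by small unstable disks $D_x$, and the coefficient of $y$ in a class is its intersection number with the stable manifold of $y$. The boundary map sends $[D_x]$ to $[\partial D_x]$. The intersections of $\partial D_x$ with stable manifolds of index $j-1$ all lie in $S$, near which $I$ coincides with $V$. So the boundary map is $\pm\partial$.

The usual argument for cellular homology now gives the stated isomorphism. It represents a class by an element of $h_j(O_j,O_{-1})$, and sends it to the image of that element in $C_j$.

\emph{Step 3: the action of $U$.} Choose an invariant continuous function $\chi\colon I\to[0,1]$ that vanishes only at $*$, and let $Z$ be the zero set of $\chi\zeta\colon I\to\cc$. The equivariant Thom class of $\cc$ pulls back to a class $u\in h^2(I,I\setminus Z)$, whose image in $h^2(I)$ is $\pm U$. Put $P_j=O_{j-2}\cup(O_j\setminus Z)$. By excision, cap product with $u$ gives compatible maps
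\[h_j(P_j,O_{-1})\to h_{j-2}(O_{j-2},O_{-1}),\qquad h_j(P_j,P_{j-1})\to h_{j-2}(O_{j-2},O_{j-3})=C_{j-2}.\]

For $j<\ind\theta$, every compact set in $O_j$ is carried into $P_j$ by $\varphi_t$ for all large $t$. If not, we would have points $\varphi_{t_n}(p_n)\in Z\setminus O_{j-2}$ with $p_n\in I_j$ and $t_n\to\infty$. By \eqref{eq:isolate} they would accumulate at a zero of $\zeta$ in $S_{j-1,j}$, contrary to (b).

Now let $a\in h_j(O_j,O_{-1})$ have image $\sum n_x[D_x]$ in $C_j$. This relation is supported on a compact pair in $(O_j,O_{j-1})$. So for large $t$ we may regard $(\varphi_t)_*a$ as a class in $h_j(P_j,O_{-1})$, with image $\sum n_x(\varphi_t)_*[D_x]$ in $h_j(P_j,P_{j-1})$. As $\varphi_t$ is homotopic to the identity, $Ua$ is represented in $C_{j-2}$ by $\pm\sum n_x\,u\cap(\varphi_t)_*[D_x]$. The coefficient of $y$ in $u\cap(\varphi_t)_*[D_x]$ is the triple intersection number of $\varphi_t(D_x)$, $Z$ and the stable manifold of $y$. For large $t$ this is the coefficient of $y$ in $\pm m(x)$.
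\end{proof}

\subsection{Indices and orientations}\label{sec:linear}
Fix a self-adjoint operator with compact resolvent on a real Hilbert space $H_0$, and let $H_1$ be its domain. We consider operators $A$ that differ from it by a bounded operator. Such an $A$ is \emph{hyperbolic} if its spectrum misses the imaginary axis. This is an open condition for the norm of operators $H_1\to H_0$.

If $A(t)$ is a norm-continuous path with hyperbolic limits $A_\pm$ at $\pm\infty$, then
\[\D=\partial_t+A(t)\colon L^2(\R;H_1)\cap L^2_1(\R;H_0)\to L^2(\R;H_0)\]
is Fredholm, and it is invertible when the path is constant \cite[\S14.2]{KM}. The paths with given limits form a convex set. Hence the index $\ind(A_-,A_+)$ of $\D$, and the two-element set $\Or(A_-,A_+)$ of orientations of $\det\D$, depend only on $A_\pm$. Under concatenation, indices add and orientations multiply \cite[\S20.3]{KM}. In finite dimensions, $\ind(A_-,A_+)$ is the number of eigenvalues with negative real part for $A_-$, minus that number for $A_+$.

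Let $(A_x)$ be a finite family of hyperbolic operators, in which each $x$ has a degree $|x|$. Call a system of elements $o_{xy}\in\Or(A_x,A_y)$ \emph{coherent} if $o_{xy}o_{yz}=\pm o_{xz}$, with a sign that depends only on $|x|,|y|,|z|$. A coherent system remains coherent if we deform the $A_x$ through hyperbolic operators, or add a fixed hyperbolic summand to all of them. In finite dimensions, orienting the unstable subspaces gives a coherent system. On transverse intersections $W^u_x\cap W^s_y$ it induces the intersection orientation \cite[Appendix B]{Sch}.

\begin{lemma}\label{lem:coherent}
The ratio of two coherent systems has the form $e(x)\,e(y)\,e'(|x|,|y|)$, for some functions $e,e'$ with values in $\{\pm1\}$.
\end{lemma}

\begin{proof}
The ratio satisfies $e(x,y)e(y,z)=\pm e(x,z)$, with a sign determined by the three degrees. Fix $z$ and put $e(x)=e(x,z)$.
\end{proof}

\section{The Seiberg--Witten Floer spectrum}\label{sec:swf}

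Fix a metric on $Y$ and a flat spin$^c$ connection, with Dirac operator $D$ on the spinor bundle $\mathbb S$. The configuration space and the Coulomb slice are
\[\C=\Omega^1(Y;i\R)\oplus\Gamma(\mathbb S),\qquad W=\ker d^*\oplus\Gamma(\mathbb S).\]
Put $\Omega^0=\Omega^0(Y;i\R)$, and let $\Omega^0_\circ$ consist of the functions of mean zero. Since $b_1(Y)=0$, every gauge transformation has the form $e^\xi$ with $\xi\in\Omega^0$. The infinitesimal gauge action at $w=(a,\phi)$ is $\dd_w\xi=(-d\xi,\xi\phi)$. Every configuration is uniquely $e^\xi\cdot w$ with $\xi\in\Omega^0_\circ$ and $w\in W$, and $\C=W\oplus\dd_w\Omega^0_\circ$. The constant gauge transformations give an action of $S^1$ on $W$.

Let $\mathcal L$ be the Chern--Simons--Dirac functional. Given a gauge-invariant function with gradient $\q$, write $\mathcal L_\q$ for its sum with $\mathcal L$, and $\X_\q$ for the gradient of $\mathcal L_\q$. For $w\in W$ we decompose
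\begin{equation}\label{eq:F}
\X_\q(w)=F_\q(w)+\dd_wg^\circ(w),\qquad F_\q(w)\in W,\quad g^\circ=-\Delta^{-1}d^*\X_\q^0\in\Omega^0_\circ,
\end{equation}
where the superscript $0$ denotes the one-form component. The unperturbed vector field $F_0$ is the sum of the operator $l=(*d,D)$ and a polynomial map $W_k\to W_k$.

Let $W^\lambda$ be the span of the eigenvectors of $l$ with eigenvalues in $(-\lambda,\lambda)$, and let $p^\lambda$ be the orthogonal projection onto it. Fix a large ball in $W_k$. For $\lambda\gg0$, the trajectories of $p^\lambda F_0$ on $W^\lambda$ that stay in this ball form an isolated invariant set. Let $I^\lambda$ be its equivariant Conley index. (We cut off the vector field far away to get a complete flow. Smoothing the projections, as is done in \cite{Man}, does not change the index.) Manolescu \cite{Man} defines
\[\SWF(Y,\s)=\Sigma^{-n\cc}\,\Sigma^{-W^{(-\lambda,0)}}I^\lambda,\qquad n=\ind_\cc D^+-\frac{c_1(\mathfrak t)^2-\sign(X)}8 .\]
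Here $W^{(-\lambda,0)}\subset W^\lambda$ is spanned by the eigenvectors with negative eigenvalue, and $(X,\mathfrak t)$ is a simply connected spin$^c$ four-manifold bounding $(Y,\s)$. The operator $D^+$ is its Dirac operator, with boundary values in the nonnegative spectral subspace of $D$. Thus, as $\Z[U]$-modules,
\begin{equation}\label{eq:shift}
\widetilde H^{S^1}_j(\SWF(Y,\s))=\widetilde H^{S^1}_{j+\nu_\lambda}(I^\lambda),\qquad\nu_\lambda=\dim W^{(-\lambda,0)}+2n.
\end{equation}

\section{Monopole Floer homology}\label{sec:hm}

\subsection{Perturbations}
A \emph{cylinder function} is a gauge-invariant function whose restriction to $W$ is a smooth, compactly supported function of finitely many linear coordinates, each given by pairing with a smooth section \cite[\S11.1]{KM}. We use the following facts from \cite{KM}.

\begin{enumerate}[(K1)]
\item The gradients of any countable family of cylinder functions lie in a large Banach space $\mathcal P$ of tame perturbations (Definition 10.5.1, Theorem 11.6.1). The map $\mathcal P\times\C_j\to\C_j$, $(\q,w)\mapsto\q(w)$, is continuous for $j=1$ and smooth for $j\ge2$, and $\|\q(a,0)\|_{L^2}\le C\|\q\|$. For $j\ge2$ and $0\le i\le j$, the derivative of $\q$ is a continuous map from $\C_j$ to the bounded operators on $\C_i$. The \emph{admissible} perturbations, those with nondegenerate critical points and regular moduli spaces, are dense in $\mathcal P$ (Theorem 12.1.2, Proposition 15.1.3).

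\item Let $\q_i$ converge in $\mathcal P$. Take solutions of the $\q_i$-perturbed equations on a compact cylinder, along which the drop in $\mathcal L_{\q_i}$ is bounded. After gauge transformations, a subsequence converges on interior cylinders, in any given Sobolev norm (\S10.7, \S11.6). Every $L^2_2$ solution is gauge equivalent to a smooth one in the interior. If its spinor vanishes on one slice, it vanishes identically (Proposition 10.8.1).
\end{enumerate}

We say that a map has \emph{order zero} if, for each $j\ge2$, it is smooth from $L^2_j$ to $L^2_j$ and its derivative has the property stated in (K1). By \eqref{eq:F} and Sobolev multiplication, $F_\q-l$ has order zero.

A configuration on $\R\times Y$ is a path $\gamma$ in $\C$ together with a $dt$-component $\alpha(t)\in\Omega^0$. The perturbed equations are $\SW(\gamma,\alpha):=\dot\gamma+\dd_\gamma\alpha+\X_\q(\gamma)=0$. For a path $w$ in $W$,
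\begin{equation}\label{eq:SW}
\SW(e^\xi\cdot w,\alpha)=e^\xi\bigl(\dot w+F_\q(w)+\dd_w(\dot\xi+\alpha+g^\circ(w))\bigr).
\end{equation}
We can remove the mean of $\alpha$ by a gauge transformation. So the solutions modulo gauge are the trajectories of $F_\q$ modulo $S^1$. A trajectory that is continuous in $W_k$ is $C^3$ in $W_{k-3}$, as one sees by differentiating the equation. It is therefore smooth, by (K2).

\subsection{The Floer complex}
Let $\q$ be admissible. The critical points in the blow-up are the finitely many irreducible critical points together with, for each reducible critical point, the eigenlines of the spinor part of its Hessian. The eigenvalues are simple and nonzero. An eigenline is called boundary-stable or boundary-unstable according as its eigenvalue is positive or negative. We write $\gr$ for the absolute grading, and we need three more facts from \cite{KM}.

\begin{enumerate}[(K1)]\setcounter{enumi}{2}
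\item Along a solution with nonzero spinor, $s=\|\phi\|_{L^2(Y)}$ satisfies $\dot s=-\Lambda s$. Here $\Lambda$ is a continuous function on the blow-up, which equals the eigenvalue at a reducible critical point. If $\mathcal L_\q$ is bounded along a solution, then the solution converges to critical points at both ends before blowing up (Lemma 16.2.4), and $\int\max(\dot\Lambda,0)\,dt<\infty$ (Lemma 10.9.1, Corollary 13.5.3). If also $\int|\dot\Lambda|\,dt<\infty$, it converges to critical points in the blow-up (Lemma 16.3.3).

\item The moduli space $M(\fa,\fb)$ is a manifold of dimension $\gr\fa-\gr\fb$, unless $\fa$ is boundary-stable and $\fb$ is boundary-unstable. Over a given reducible, let $\fa_0$ be the eigenline with the least positive eigenvalue. The boundary-stable eigenlines have degree at least $\gr\fa_0$, and the boundary-unstable ones have degree less than $\gr\fa_0$ (Corollary 14.6.2).

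\item The complex $\check C$ is freely generated by the irreducible and the boundary-stable critical points. The coefficient of the differential between irreducibles $x,y$ with $\gr x-\gr y=1$ is the signed count of the finite set $M(x,y)/\R$. The homology is $\hmto_*(Y,\s)$, and as an absolutely graded module it does not depend on the admissible perturbation (\S22.1, \S23.1, \S28.3).
\end{enumerate}

The map $U$ is cap product with the generator of the second cohomology of the blown-up configuration space \cite[\S25.3]{KM}. This generator is the Euler class of the circle bundle given by the Coulomb slice. As in \cite[\S4.11]{KMOS}, the cap product can be computed from the zero set of any section of the associated line bundle that is transverse to the moduli spaces. We use the section
\[\zeta(a,\phi)=\langle\phi,\Upsilon\rangle_{L^2},\]
evaluated in Coulomb gauge at time $0$; Hermitian products are linear in the first variable. By the Sard--Smale theorem, a generic spinor $\Upsilon$ makes $\zeta$ transverse to all the moduli spaces. In particular, $\zeta$ is nonzero on the irreducible critical points and along the trajectories of index one between them. The coefficient of $U$ between irreducibles $x,y$ with $\gr x-\gr y=2$ is the signed count of the finitely many $\gamma\in M(x,y)$ with $\zeta(\gamma(0))=0$.

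\subsection{Moving the reducible}
Choose $\epsilon>0$ smaller than the absolute value of every nonzero eigenvalue of $l$ and of $\Delta^{1/2}$. For a hyperbolic operator $A$ on $W$, put $\mu(A)=\ind(A,l+\epsilon)$.

\begin{lemma}\label{lem:pert}
For every $N$ there is an admissible $\q$ such that $F_\q$ has exactly one reducible zero $\theta$, and $\mu((DF_\q)_\theta)-2n\ge N+2$.
\end{lemma}

\begin{proof}
For a positive integer $\kappa$, let $P$ be the orthogonal projection onto the eigenspinors of $D$ with eigenvalues in $[0,\kappa)$. Let $\chi$ be a compactly supported function equal to $1$ near $0$. The formula
\[-\tfrac\kappa2\,\chi(\|P\phi\|_{L^2}^2)\,\|P\phi\|_{L^2}^2\]
on $W$ defines a cylinder function, whose gradient $\q_0$ vanishes on the reducibles. Since $*d$ is invertible on $\ker d^*$, the only reducible zero of $F_{\q_0}$ is the origin. The derivative there is $l-\kappa P$. This operator is invertible, and $\mu(l-\kappa P)$ is the real rank of $P$, which tends to infinity with $\kappa$.

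Choose $\mathcal P$ to contain all these $\q_0$, fix a large $\kappa$, and take $\q$ admissible and close to $\q_0$. A reducible zero of $F_\q$ satisfies $*da=-(\q-\q_0)^0(a,0)$. As $\q\to\q_0$, (K1) shows that such zeros tend to $0$ in $L^2_1$, and then in $L^2_2$. By the implicit function theorem there is exactly one of them. The derivative there is self-adjoint and close to $l-\kappa P$, so it is invertible and has the same value of $\mu$.
\end{proof}

From now on we fix $N$ and such a $\q$, and we write $F=F_\q$ and $\X=\X_\q$. The zeros of $F$ form finitely many $S^1$-orbits, the \emph{critical orbits}. We give them degrees by setting $|x|=\gr x$ for $x$ irreducible, and $|\theta|=\gr\fa_0$.

\begin{lemma}\label{lem:decrease}
Modulo $S^1$, every nonconstant bounded trajectory of $F$ runs from a critical orbit $x$ to a critical orbit $y$ with $|x|>|y|$.
\end{lemma}

\begin{proof}
The functional $\mathcal L_\q$ is continuous on $W_{k-1}$, so it is bounded along the trajectory. By (K3) the limits $x,y$ exist. They are distinct because $\mathcal L_\q$ strictly decreases. One of them is thus irreducible, and the spinor never vanishes.

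Since $\int\max(\dot\Lambda,0)\,dt$ is finite, $\Lambda$ has limits $\Lambda_+\in[-\infty,\infty)$ and $\Lambda_-\in(-\infty,\infty]$ at $\pm\infty$. The function $s$ is bounded and $\dot s=-\Lambda s$, which forces $\Lambda_-\le0\le\Lambda_+$. Hence $\Lambda$ has finite total variation, and the trajectory lies in some $M(\fa,\fb)$. If $\fa$ is reducible it is boundary-unstable, and if $\fb$ is reducible it is boundary-stable. Translation acts freely on $M(\fa,\fb)$, so (K4) gives $|x|\ge\gr\fa>\gr\fb\ge|y|$.
\end{proof}

Call a critical orbit \emph{low} if its degree is less than $|\theta|$. The \emph{counted trajectories} are the following trajectories between low orbits $x$ and $y$:
\begin{itemize}
\item if $|x|-|y|=1$, one representative of each point of $M(x,y)/\R$;
\item if $|x|-|y|=2$, each $\gamma\in M(x,y)$ with $\zeta(\gamma(0))=0$.
\end{itemize}
There are finitely many. By (K4) and (K5), in degrees less than $|\theta|$ the complex $\check C$ is generated by the low orbits, and its differential and $U$ map are the signed counts of these trajectories.

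\section{Reduction to a linear chart}\label{sec:chart}

\subsection{The chart}
Let $\Gamma\subset W$ be the union of the irreducible critical orbits and the $S^1$-orbits of the counted trajectories. It is compact and contains no reducibles, so there is a $\lambda_0$ with $p^{\lambda_0}\phi\ne0$ on $\Gamma$. The quotient $\Gamma/S^1$ is a finite union of points and smooth curves. By Sard's theorem, we can choose a unit spinor $\Psi\in W^{\lambda_0}$ such that $\tau(a,\phi)=\langle\phi,\Psi\rangle_{L^2}$ does not vanish on $\Gamma$. Put
\[E=\{w\in W\mid\tau(w)\in\R\},\qquad E^+=\{w\in E\mid\tau(w)>0\}.\]
Then $W=E\oplus i\R\Psi$, and the convex set $E^+$ is a chart for $\{\tau\ne0\}/S^1$. In this chart $F$ induces the vector field
\[\bar F(w)=F(w)-\frac{\operatorname{Im}\tau(F(w))}{\tau(w)}\,(0,i\phi).\]
We regard the irreducible critical orbits and the counted trajectories as zeros and trajectories of $\bar F$. For $\lambda\ge\lambda_0$ we have $\tau\circ p^\lambda=\tau$. Hence the vector field that $p^\lambda F$ induces on $E^+\cap W^\lambda$ is just $p^\lambda\bar F$.

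Let $L$ be the operator that equals the identity on $W^{\lambda_0}$ and equals $l$ on its orthogonal complement. It is invertible and self-adjoint, it preserves $E$, and it commutes with $p^\lambda$. Since $\tau\circ l$ is bounded on $L^2$, both $F-L$ and $\bar F-L$ have order zero.

\subsection{The linearized equations}
We recall the operators of \cite[\S12.4, \S14.4]{KM}. A point of the blow-up is a triple $(a,s,\phi)$ with $\|\phi\|_{L^2}=1$. Its tangent space is identified with $\C$ by $(b,r,\psi)\mapsto(b,\psi+r\phi)$. The extended Hessian at a critical point $\fa$ is the operator
\[\widehat H_\fa=\begin{pmatrix}D\X^\sigma&\dd\\ \dd^\dagger&0\end{pmatrix}\quad\text{on }\C\oplus\Omega^0 .\]
Here $\X^\sigma$ is the blown-up vector field and $\dd$ is the infinitesimal gauge action. The operator $\dd^\dagger$ is $-d^*$ plus a bounded term, and $\dd^\dagger\dd$ is self-adjoint and positive definite. The extended Hessian differs by a bounded operator from
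\[L_0(b,\psi,\beta)=(*db-d\beta,\ D\psi,\ -d^*b).\]
At a solution $\gamma$ from $x$ to $y$, the operator $Q_\gamma$ is the linearization of the equations, coupled to the gauge-fixing operator $(V,\beta)\mapsto\dot\beta+\dd^\dagger V$. It has the form $\partial_t+A(t)$ with limits $\widehat H_x$ and $\widehat H_y$. Regularity means that $Q_\gamma$ is surjective, and its kernel is then $T_\gamma M(x,y)$.

Define $J\colon\Omega^0\to\C$ by $J\xi=(-d\xi,\xi_0\Psi)$, where $\xi_0$ is the mean of $\xi$. Then $\C=E\oplus J\Omega^0$ is an orthogonal decomposition, and
\[R=\begin{pmatrix}0&J\\J^*&0\end{pmatrix}\quad\text{on }J\Omega^0\oplus\Omega^0\]
is invertible and self-adjoint. For a trajectory $\gamma$ of $\bar F$, put $\D_\gamma=\partial_t+D\bar F_{\gamma(t)}$.

\begin{proposition}\label{prop:reduce}
For each irreducible critical point $x\in E^+$, there is a path of hyperbolic operators from $\widehat H_x$ to $D\bar F_x\oplus R$. For each counted trajectory $\gamma$ from $x$ to $y$, there is a path of surjective operators from $Q_\gamma$ to $\D_\gamma\oplus(\partial_t+R)$. Their limits at $\mp\infty$ follow the paths chosen for $x$ and $y$, and their kernels are continuously identified with $T_\gamma M(x,y)$.
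\end{proposition}

\begin{proof}
For $w\in E^+$, define an operator $T_w$ on $\C$ by $T_w(v+J\xi)=v+\dd_w\xi$, where $v\in E$. With respect to $\C=E\oplus i\R\Psi\oplus\im d$, it is triangular with diagonal entries $1,\tau(w),1$. So all its convex combinations with the identity are invertible. Moreover $T_w-1$ gains one derivative. Write $\X(w)=\bar F(w)+\dd_wg(w)$. Then $Jg$ has order zero, and \eqref{eq:SW} becomes
\begin{equation}\label{eq:SWchart}
\SW(e^\xi\cdot w,\alpha)=e^\xi\,T_w\bigl(\dot w+\bar F(w)+J(\dot\xi+\alpha+g(w))\bigr).
\end{equation}
We represent $\gamma$ by the solution $(\gamma,-g(\gamma))$ and deform $Q_\gamma$ in four steps. The path for a critical point is obtained by applying the same steps to the constant trajectory. All the operators that occur are of the form $\partial_t+L_0+(\text{bounded})$.

\emph{Step 1.} The derivative of the blow-down map is $(b,\psi+r\phi)\mapsto(b,s\psi+r\phi)$. It is positive definite because $s>0$, and it commutes with $L_0$ up to a bounded operator. Conjugate $Q_\gamma$ by its convex combinations with the identity. At the end we have the linearization of $\SW$ itself, coupled to a gauge-fixing operator. We still denote the latter by $\dot\beta+\dd^\dagger V$.

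\emph{Step 2.} Deform $\dd^\dagger$ linearly to $J^*T_w^{-1}$, where $w=\gamma(t)$. Since $J^*T_w^{-1}\dd_w=J^*J$, each operator $\dd'$ along the way has $\dd'\dd$ self-adjoint and positive definite.

At a critical point, $\im\dd\oplus\Omega^0$ is an invariant subspace. On it, the square of the operator is conjugate to two copies of $\dd'\dd$. On the quotient we have the nondegenerate self-adjoint Hessian. So the limits stay hyperbolic.

On the cylinder, the infinitesimal gauge action is $\xi\mapsto(\dd\xi,-\dot\xi)$. Its composition with the gauge-fixing operator is $-\partial_t^2+\dd'\dd$, which is invertible. So the operator stays surjective, and its kernel is $\ker D\SW$ modulo gauge.

\emph{Step 3.} Conjugate by the convex combinations of $T_{\gamma(t)}$ with the identity. By \eqref{eq:SWchart}, we arrive at
\[\partial_t+\begin{pmatrix}D\bar F&0&0\\J\,Dg&0&J\\0&J^*&0\end{pmatrix}\quad\text{on }E\oplus J\Omega^0\oplus\Omega^0 .\]

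\emph{Step 4.} Scale the entry $J\,Dg$ to zero. The operators are block triangular, and the block $\partial_t+R$ is invertible. So the limits stay hyperbolic, the operators stay surjective, and their kernels project isomorphically onto $\ker\D_\gamma$.
\end{proof}

\subsection{Gradings}
For a hyperbolic operator $A$ on $\C\oplus\Omega^0$, put $\mu(A)=\ind(A,L_0+\epsilon)$. For an operator $H$ on $E$, let $H\oplus1$ be its extension by the identity to $W=E\oplus i\R\Psi$.

\begin{proposition}\label{prop:gr}
We have $|x|=\mu(D\bar F_x\oplus1)-2n$ for $x$ irreducible, and $|\theta|=\mu(DF_\theta)-2n$. In particular, $|\theta|\ge N+2$.
\end{proposition}

\begin{proof}
Let $(X,\mathfrak t)$ be as in Section~\ref{sec:swf}. Apply the definition in \cite[\S28.3]{KM} to the complement of a ball in $X$, and fill the ball back in. This gives
\[\gr\fa=-\gr_z(X,\fa)+\frac{c_1(\mathfrak t)^2-\sign(X)}4-b^+(X)-1,\]
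where $\gr_z(X,\fa)$ is the index of the linearized equations on $X$ with a cylindrical end. That operator is $(d^*+d^+)\oplus D^+$ up to lower order terms, and it is asymptotic to $\partial_t+\widehat H_\fa$.

If the limit were $\partial_t+L_0+\epsilon$ instead, the index would be $2\ind_\cc D^+-b^+(X)$ \cite{APS}. Indeed, the shift by $\epsilon$ admits bounded solutions into the kernel and only decaying ones into the cokernel. So $d^*+d^+$ has kernel $H^1(X;\R)=0$ and a cokernel of dimension $b^+(X)$. By additivity of the index, $\gr_z(X,\fa)=2\ind_\cc D^+-b^+(X)-\mu(\widehat H_\fa)$, and therefore
\begin{equation}\label{eq:gr}
\gr\fa=\mu(\widehat H_\fa)-1-2n.
\end{equation}

Next, let $H$ be hyperbolic on $E$. Consider the operators $H\oplus R$ and $(H\oplus1)\oplus(L_0+\epsilon)|_{W^\perp}$. Up to the harmless shift by $\epsilon$, they differ only on the plane spanned by $i\Psi$ and the constants in $\Omega^0$. On this plane the first has one negative eigenvalue and the second has none. So $\mu(H\oplus R)=\mu(H\oplus1)+1$. Together with \eqref{eq:gr} and Proposition~\ref{prop:reduce}, this proves the first formula.

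Let $\fa_0$ be the line spanned by the unit eigenspinor $\phi_0$ of $DF_\theta$, with eigenvalue $\kappa_0$. Define $E$ and $J$ using $\phi_0$ in place of $\Psi$. At $\fa_0$ we have $\dd\xi=(-d\xi,\xi\phi_0)$, and Steps 2--4 above deform $\widehat H_{\fa_0}$ to $H\oplus R$. Here $H$ is the operator that $D\X^\sigma$ induces on $\C/\im\dd\cong E$.

Write $E=\ker d^*\oplus\R\phi_0\oplus\phi_0^\perp$, where $\phi_0^\perp$ is the complex orthogonal complement in the spinors. Then $H$ is block triangular, with diagonal blocks $DF_\theta$, $\kappa_0$ and $DF_\theta-\kappa_0$ \cite[\S12.4]{KM}. On $\phi_0^\perp$ the operator $DF_\theta$ has no eigenvalue in $[0,\kappa_0]$. Hence $H\oplus1$ is homotopic to $DF_\theta$ through hyperbolic operators, and the second formula follows from \eqref{eq:gr}. The last claim is Lemma~\ref{lem:pert}.
\end{proof}

\section{Finite dimensional approximations}\label{sec:approx}

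We define the Sobolev norms on $W$ by $\|w\|_j=\||L|^jw\|_{L^2}$, and we assume that $\lambda\ge\lambda_0$. Let $C_b$ be the Banach space of bounded continuous paths in $W_k$. For $h\in C_b$, the equation $\dot w+Lw=h$ has a unique solution $w=Gh$ in $C_b$. The operator $G$ is convolution with the kernel that equals $e^{-tL}$ on the positive subspace of $L$ for $t>0$, and $-e^{-tL}$ on the negative subspace for $t<0$. As a map $W_k\to W_{k+1/2}$, this kernel has norm at most $C|t|^{-1/2}e^{-|t|/C}$. On the complement of $W^\lambda$ it has norm at most $e^{-\lambda|t|}$. Hence
\begin{equation}\label{eq:green}
\sup_t\|Gh(t)\|_{k+1/2}\le C\|h\|_{C_b},\qquad\|G(1-p^\lambda)h\|_{C_b}\le\frac2\lambda\|h\|_{C_b}.
\end{equation}

\subsection{The perturbed Conley index}
For $\rho\in[0,1]$, write $F_{\rho\q}=L+K_\rho$. Let $\mathcal S$ be the union of all bounded trajectories of all these vector fields.

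The set $\mathcal S$ is precompact in $W_k$. To see this, apply (K2) three times. It shows first that the critical values of the functionals $\mathcal L_{\rho\q}$ lie in a bounded interval. It shows next that a bounded trajectory accumulates at critical points at both ends, so that the drop in $\mathcal L_{\rho\q}$ along it is uniformly bounded. Finally, applied to the cylinders $[t-1,t+1]\times Y$, it gives precompactness.

By continuity, we can choose $\delta>0$ such that the maps $K_\rho$ are uniformly bounded on the closed $\delta$-neighborhood $\N$ of $\mathcal S$.

\begin{lemma}\label{lem:compact}
Let $\lambda_i\to\infty$, and let $\gamma_i$ be a trajectory of $p^{\lambda_i}F_{\rho_i\q}$ in $W^{\lambda_i}$. Suppose either that all $\gamma_i$ lie in $\N$, or that $\rho_i=0$ and all $\gamma_i$ lie in a fixed ball. Then a subsequence converges, uniformly on compact intervals, to a bounded trajectory of some $F_{\rho\q}$.
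\end{lemma}

\begin{proof}
In both cases $K_{\rho_i}(\gamma_i)$ is bounded in $C_b$; in the second case this is because $K_0$ is polynomial. We have $\gamma_i=-Gp^{\lambda_i}K_{\rho_i}(\gamma_i)$, so $\gamma_i$ is bounded in $W_{k+1/2}$ by \eqref{eq:green}. Also $\dot\gamma_i$ is bounded in $W_{k-1}$. The Arzel\`a--Ascoli theorem gives a convergent subsequence, and we can pass to the limit in the equation.
\end{proof}

\begin{corollary}\label{cor:index}
For $\lambda\gg0$, the trajectories of $p^\lambda F$ in $\N\cap W^\lambda$ form an isolated invariant set $S^\lambda$, whose equivariant Conley index is $I^\lambda$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:compact}, for $\lambda\gg0$ all trajectories of $p^\lambda F_{\rho\q}$ in $\N$ lie within $\delta/2$ of $\mathcal S$. So $\N\cap W^\lambda$ is an isolating neighborhood for every $\rho\in[0,1]$. For $\rho=0$, the lemma also shows that it isolates the same set as a large ball does. The claim follows from the continuation property of the Conley index.
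\end{proof}

\subsection{Stability}
We treat stationary points and trajectories together. Consider the following pairs $(\gamma,\ell)$, where $\ell$ is a linear map to $\R^r$ that is bounded on $L^2$:
\begin{itemize}
\item $\gamma$ is a constant trajectory of $\bar F$, and $r=0$;
\item $\gamma$ is a counted trajectory with $|x|-|y|=1$, and $\ell=\operatorname{Re}\langle\,\cdot\,,\dot\gamma(0)\rangle_{L^2}$;
\item $\gamma$ is a counted trajectory with $|x|-|y|=2$, and $\ell=\zeta$.
\end{itemize}
By Proposition~\ref{prop:reduce} and the transversality of $\zeta$, in each case the operator
\[(\D_\gamma,\ell)\colon v\mapsto(\D_\gamma v,\ \ell v(0))\]
is invertible, on the spaces of Section~\ref{sec:linear}. We also allow $\gamma=\theta$, with $r=0$. In that case $\bar F$ and $E$ should be read as $F$ and $W$.

\begin{proposition}\label{prop:stable}
For each such pair there is an $\eta>0$ with the following properties for all $\lambda\gg0$.
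\begin{enumerate}[(a)]
\item Exactly one trajectory $\gamma^\lambda$ of $p^\lambda\bar F$ in $W^\lambda$ satisfies $\|\gamma^\lambda-\gamma\|_{C_b}\le\eta$ and $\ell\gamma^\lambda(0)=\ell\gamma(0)$. Moreover $\gamma^\lambda\to\gamma$ in $C_b$ as $\lambda\to\infty$.
\item Let $\D^\lambda_\gamma$ be the direct sum of the linearized operator of $p^\lambda\bar F$ along $\gamma^\lambda$ and the operator $\partial_t+l$ on $(W^\lambda)^\perp$. Then $\D^\lambda_\gamma-\D_\gamma\to0$ as an operator $E_1\to E_0$, uniformly in $t$. In particular, the segment from $(\D_\gamma,\ell)$ to $(\D^\lambda_\gamma,\ell)$ consists of invertible operators.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\bar F=L+K$ and $B(t)=DK_{\gamma(t)}$. On a small ball about $\gamma$ in the space of bounded paths in $E_k$, define
\[\Phi_\lambda(w)=\bigl(w+Gp^\lambda K(w),\ \ell w(0)-\ell\gamma(0)\bigr),\]
with $p^\infty=1$. The zeros of $\Phi_\lambda$ automatically lie in $W^\lambda$, and they are the trajectories sought in (a). Since $\gamma$ has precompact image, $K$ and its first two derivatives are bounded near that image. So $\Phi_\lambda$ is $C^1$, and $\Phi_\lambda\to\Phi_\infty$ in $C^1$ by \eqref{eq:green}. Part (a) now follows from the inverse function theorem, once we know that $D\Phi_\infty$ is invertible at $\gamma$.

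The substitution $v=u+w$ turns the equation $v+GBv=u$ into $\D_\gamma w=-Bu$. So it suffices to show that, for every bounded continuous $h$ and every $e\in\R^r$, the problem
\begin{equation}\label{eq:bvp}
\D_\gamma w=h,\qquad\ell w(0)=e
\end{equation}
has a unique bounded solution.

Put $\mathcal H_j=L^2(\R;E_{j+1})\cap L^2_1(\R;E_j)$. The map $(\D_\gamma,\ell)\colon\mathcal H_j\to L^2(\R;E_j)\oplus\R^r$ is invertible for $j=0$. The identity $w=G(h-Bw)$ extends this to $j=k$, one derivative at a time. Now let $\omega(t)=e^{-\varepsilon|t-t_0|}$. Then $\omega\D_\gamma\omega^{-1}=\D_\gamma+\varepsilon\sign(t-t_0)$. For a small fixed $\varepsilon$, the pair $(\omega\D_\gamma\omega^{-1},\ell)$ is therefore invertible, with a bound independent of $t_0$. Hence \eqref{eq:bvp} has exactly one solution with $\omega w\in\mathcal H_k$. This condition does not depend on $t_0$, and every bounded solution satisfies it. Since $\mathcal H_k\subset C_b$, we get $\|w(t_0)\|_k\le C(\|h\|_{C_b}+|e|)$ for all $t_0$. This proves (a).

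For (b), we have
\[\D^\lambda_\gamma-\D_\gamma=p^\lambda(DK_{\gamma^\lambda}-B)p^\lambda-(1-p^\lambda)B-p^\lambda B(1-p^\lambda).\]
The first term tends to zero by (a), because $K$ has order zero. The other two tend to zero because $B$ is bounded on $E_0$ and on $E_1$, while $1-p^\lambda\colon E_1\to E_0$ has norm at most $1/\lambda$.
\end{proof}

When $\gamma$ is a critical point $x$, uniqueness shows that $\gamma^\lambda$ is invariant under translation. It is therefore a stationary point $x^\lambda$. For the same reason, $\theta^\lambda$ is fixed by $S^1$. By (b), $x^\lambda$ is hyperbolic, and $D\bar F_x$ is joined by a segment of hyperbolic operators to the direct sum of the linearization at $x^\lambda$ and $l|_{(W^\lambda)^\perp}$. We can compute $\mu$ for this direct sum by counting eigenvalues on $W^\lambda$. The result is $\ind x^\lambda-\dim W^{(-\lambda,0)}$. Proposition~\ref{prop:gr} then gives
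\begin{equation}\label{eq:index}
\ind x^\lambda=|x|+\nu_\lambda\qquad\text{for every critical orbit }x,\text{ including }\theta.
\end{equation}

Choose $\eta'>0$ so small that the closed $\eta'$-neighborhoods $B_x$ of the critical orbits are disjoint, and so that the uniqueness in (a) applies to trajectories in them. For $\lambda\gg0$, the only trajectory of $p^\lambda F$ in $B_x$ is $x^\lambda$, modulo $S^1$. A trajectory that stays in $B_x$ for all large positive time thus converges to $x^\lambda$, and likewise for negative time. In particular, if $\gamma$ is a counted trajectory from $x$ to $y$, then $\gamma^\lambda$ runs from $x^\lambda$ to $y^\lambda$.

\subsection{Convergence of approximate trajectories}
In this subsection, all trajectories are taken modulo $S^1$.

\begin{lemma}\label{lem:broken}
Let $\lambda_i\to\infty$, and let $\gamma_i$ be trajectories in $S^{\lambda_i}$ that converge to $\gamma$ uniformly on compact intervals. After passing to a subsequence, there is a chain $x_0\to x_1\to\dots\to x_m$ of nonconstant trajectories of $F$, with $m\ge0$, such that:
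\begin{enumerate}[(a)]
\item $\gamma$ is one of these trajectories or one of the orbits $x_j$;
\item $\gamma_i$ runs from $x_0^{\lambda_i}$ to $x_m^{\lambda_i}$, and it is constant if $m=0$;
\item if $m=1$ and $\gamma$ is nonconstant, then $\gamma_i\to\gamma$ uniformly on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be the limit of $\gamma$ at $+\infty$. Choose $T$ such that $\gamma([T,\infty))$ lies in the interior of $B_y$. After passing to a subsequence, there are two possibilities. If every $\gamma_i$ stays in $B_y$ from time $T$ on, we stop. Otherwise, let $t_i>T$ be the first time at which $\gamma_i$ reaches $\partial B_y$. Then $t_i\to\infty$. By Lemma~\ref{lem:compact}, a subsequence of $\gamma_i(\,\cdot+t_i)$ converges to a trajectory that lies in $B_y$ for $t\le0$ and on $\partial B_y$ at $t=0$. This is a nonconstant trajectory leaving $y$. We add it to the chain and repeat the argument with it in place of $\gamma$. By Lemma~\ref{lem:decrease} the process ends. We then do the same in backward time.

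In the end, $\gamma_i$ lies in $B_{x_0}$ for all very negative times and in $B_{x_m}$ for all large times. If $m=0$, it lies in $B_{x_0}$ at all times. This proves (a) and (b).

In case (c), $\gamma_i$ stays in $B_{x_1}$ from the fixed time $T$ on. So for any $t_i\to+\infty$, every limit of the translates $\gamma_i(\,\cdot+t_i)$ is a trajectory of $F$ inside $B_{x_1}$. By Lemma~\ref{lem:decrease}, it equals $x_1$. The same holds at $-\infty$, and uniform convergence follows.
\end{proof}

\begin{proposition}\label{prop:match}
For $\lambda\gg0$, the set $S^\lambda$ and the map $\zeta$ satisfy Assumption~\ref{as:morse}, with the $x^\lambda$ as rest orbits. The trajectories in parts (b) and (c) of that assumption correspond bijectively to the counted trajectories, through $\gamma\mapsto\gamma^\lambda$.
\end{proposition}

\begin{proof}
If part (a) of the assumption failed for a sequence $\lambda_i\to\infty$, Lemmas~\ref{lem:compact} and~\ref{lem:broken} would apply to the offending trajectories. Lemma~\ref{lem:decrease} and \eqref{eq:index} would then give a contradiction. By \eqref{eq:index}, $x^\lambda$ is low exactly when $x$ is.

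For a counted trajectory $\gamma$, Proposition~\ref{prop:stable}(a) shows that $\gamma^\lambda$ lies in $\N$. It also shows that distinct counted trajectories give distinct $\gamma^\lambda$, even up to translation when $|x|-|y|=1$. In that case it shows too that $\zeta\neq0$ on the closure of $\gamma^\lambda$. Likewise $\zeta(x^\lambda)\ne0$ for low $x$. By Proposition~\ref{prop:stable}(b), the linearized operator along $\gamma^\lambda$ is surjective, and $\ell$ is an isomorphism on its kernel. This is the required transversality.

It remains to see that there are no other trajectories. Let $\gamma_i$ be a trajectory in $S^{\lambda_i}$ from $x^{\lambda_i}$ to $y^{\lambda_i}$, where $x,y$ are low and $\lambda_i\to\infty$. We pass to subsequences freely.

Suppose that $|x|-|y|=1$. Translate $\gamma_i$ so that $\gamma_i(0)\in\partial B_x$. The limit $\gamma$ is nonconstant, and the chain in Lemma~\ref{lem:broken} has $m=1$ for degree reasons. After a fixed translation, $\gamma$ is a counted trajectory and $\gamma_i\to\gamma$ uniformly. We may then view the $\gamma_i$ in the chart $E^+$. Since $\ell\dot\gamma(0)>0$, further translations that tend to zero arrange that $\ell\gamma_i(0)=\ell\gamma(0)$. By uniqueness, $\gamma_i=\gamma^{\lambda_i}$ for large $i$.

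Suppose that $|x|-|y|=2$ and $\zeta(\gamma_i(0))=0$. The limit $\gamma$ satisfies $\zeta(\gamma(0))=0$. All orbits in the chain are low, so $\gamma$ is neither a critical orbit nor a trajectory of index one. Hence $m=1$, the limit $\gamma$ is a counted trajectory, and the convergence is uniform. Again $\gamma_i=\gamma^{\lambda_i}$ for large $i$.
\end{proof}

\section{The equivalence of the two theories}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $N$, choose $\q$ as in Lemma~\ref{lem:pert}, and take $\lambda\gg0$. Let $(C,\partial,m)$ be the data that Section~\ref{sec:finite} attaches to $S^\lambda$. By Corollary~\ref{cor:index}, Propositions~\ref{prop:conley} and~\ref{prop:match}, and \eqref{eq:shift},
\[\widetilde H^{S^1}_j(\SWF(Y,\s))\cong H_{j+\nu_\lambda}(C,\partial)\qquad\text{for }j\le|\theta|-2,\]
and $U$ is induced by $\pm m$. This range includes all $j\le N$, by Proposition~\ref{prop:gr}. For $j<|\theta|$, the map $x\mapsto x^\lambda$ identifies $\check C_j$ with $C_{j+\nu_\lambda}$. Proposition~\ref{prop:match} matches the trajectories counted on the two sides.

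We compare the signs. Kronheimer and Mrowka orient $\det Q_\gamma$ for all paths $\gamma$, continuously in $\gamma$ and compatibly with concatenation \cite[\S20]{KM}. Restricting to paths in the convex set $E^+$, we obtain a coherent system for the operators $\widehat H_x$, with $x$ low. Up to a sign that depends only on degrees, a counted trajectory $\gamma$ is positive when this orientation of $T_\gamma M(x,y)$ agrees with the one pulled back from $\R^r$ by $\ell$.

Transport the coherent system along the paths of hyperbolic operators in Propositions~\ref{prop:reduce} and~\ref{prop:stable}(b). Then discard the fixed summand $R\oplus l|_{(W^\lambda)^\perp}$. We obtain a coherent system for the linearizations at the points $x^\lambda$. Along the corresponding deformation of $Q_\gamma$, the operators stay surjective and $\ell$ stays an isomorphism on their kernels. When $r=1$, we also have $\ell\dot\gamma^\lambda(0)>0$. So the sign of $\gamma^\lambda$ in the new system equals the sign of $\gamma$.

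By Lemma~\ref{lem:coherent}, the new system differs from the one given by the unstable manifolds by a factor $e(x)e(y)e'(|x|,|y|)$. We absorb $e$ into the orientations of the unstable manifolds. Then the two differentials agree, and so do the two $U$ maps, up to signs that depend only on the degree. We obtain isomorphisms
\[f_j\colon\hmto_j(Y,\s)\to\widetilde H^{S^1}_j(\SWF(Y,\s)),\qquad j\le N,\]
with $Uf_j=\pm f_{j-2}U$. Both sides vanish for $j\ll0$. So we can change the signs of the $f_j$, by upward induction on $j$, to make them commute with $U$.

It remains to remove the bound $N$. The ordinary homology of $I^\lambda$ vanishes in large degrees. By the Gysin sequence, there is therefore a $j_0$ such that $U$ maps $\widetilde H^{S^1}_j(\SWF(Y,\s))$ isomorphically onto $\widetilde H^{S^1}_{j-2}(\SWF(Y,\s))$ for all $j>j_0$. The isomorphisms above exist for every $N$, so $\hmto_*(Y,\s)$ has the same property. Now take $N=j_0$, and for $j>j_0$ define inductively $f_j=U^{-1}f_{j-2}\,U$. The $f_j$ together form an isomorphism of absolutely graded $\Z[U]$-modules.
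\end{proof}

\begin{thebibliography}{IRSSV}

\bibitem[AS]{AS} A. Abbondandolo and M. Schwarz, \emph{Floer homology of cotangent bundles and the loop product}, Geom. Topol. \textbf{14} (2010), 1569--1722.

\bibitem[APS]{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry. I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem[CZ]{CZ} C. Conley and E. Zehnder, \emph{Morse-type index theory for flows and periodic solutions for Hamiltonian equations}, Comm. Pure Appl. Math. \textbf{37} (1984), 207--253.

\bibitem[Fl87]{Flo87} A. Floer, \emph{A refinement of the Conley index and an application to the stability of hyperbolic invariant sets}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 93--103.

\bibitem[Fl89]{Flo89} A. Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential Geom. \textbf{30} (1989), 207--221.

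\bibitem[Fr]{Fro} K. A. Fr{\o}yshov, \emph{Monopole Floer homology for rational homology $3$-spheres}, Duke Math. J. \textbf{155} (2010), 519--576.

\bibitem[IRSSV]{IRSSV} M. Izydorek, T. O. Rot, M. Starostka, M. Styborski and R. C. A. M. Vandervorst, \emph{Homotopy invariance of the Conley index and local Morse homology in Hilbert spaces}, arXiv:1612.05524.

\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, New Mathematical Monographs 10, Cambridge University Press, 2007.

\bibitem[KMOS]{KMOS} P. Kronheimer, T. Mrowka, P. Ozsv\'ath and Z. Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. \textbf{165} (2007), 457--546.

\bibitem[LM]{LM} T. Lidman and C. Manolescu, \emph{The equivalence of two Seiberg--Witten Floer homologies}, Ast\'erisque \textbf{399} (2018); arXiv:1603.00582.

\bibitem[Ma03]{Man} C. Manolescu, \emph{Seiberg--Witten--Floer stable homotopy type of three-manifolds with $b_1=0$}, Geom. Topol. \textbf{7} (2003), 889--932.

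\bibitem[Ma16]{Tri} C. Manolescu, \emph{Pin(2)-equivariant Seiberg--Witten Floer homology and the triangulation conjecture}, J. Amer. Math. Soc. \textbf{29} (2016), 147--176.

\bibitem[Mc]{McC} C. McCord, \emph{The connection map for attractor-repeller pairs}, Trans. Amer. Math. Soc. \textbf{307} (1988), 195--203.

\bibitem[Pa]{Pan} N. Pandit, \emph{The equivalence of two Pin(2)-equivariant Seiberg--Witten Floer homologies}, arXiv:2503.03063.

\bibitem[Sa85]{Sal85} D. Salamon, \emph{Connected simple systems and the Conley index of isolated invariant sets}, Trans. Amer. Math. Soc. \textbf{291} (1985), 1--41.

\bibitem[Sa90]{Sal90} D. Salamon, \emph{Morse theory, the Conley index and Floer homology}, Bull. London Math. Soc. \textbf{22} (1990), 113--140.

\bibitem[Sc]{Sch} M. Schwarz, \emph{Morse homology}, Progress in Mathematics 111, Birkh\"auser, 1993.

\bibitem[St]{Sta} M. Starostka, \emph{Morse cohomology in a Hilbert space via the Conley index}, arXiv:1401.7811.

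\bibitem[Xi]{Xiao} Y. Xiao, \emph{The equivalence between two real Seiberg--Witten Floer homologies}, arXiv:2510.03709.

\end{thebibliography}

\end{document}
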